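\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thms}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\lp}{\triangle_H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}

\begin{document}
\title[Optimal bounds for the horizontal Laplacian]{Optimal bounds for the first eigenvalue of the horizontal Laplacian on sub-Riemannian manifolds of any step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
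We prove a Lichnerowicz bound for the horizontal Laplacian of a compact sub-Riemannian manifold with torsion. It strengthens Hladky's bound for manifolds of step 2 and applies in every step. For the Baudoin--Garofalo curvature, we show that the dimension-free form of the bound is best possible for all positive values of the torsion constants. In particular, we find the exact amount of torsion at which this curvature stops controlling the spectral gap.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Lichnerowicz, a compact Riemannian $d$-manifold with $\Ric\ge\rho>0$ has $\lambda_1\ge d\rho/(d-1)$, and the round sphere shows that this cannot be improved. Greenleaf \cite{Gr} and Li and Luk \cite{LL} found the analogue for strictly pseudoconvex manifolds.

Hladky \cite{H2} treated general sub-Riemannian manifolds of step 2, using a family $\cR^x$ of tensors in which $\cR^0$ extends the curvature of Baudoin and Garofalo \cite{BG}. Let $d$ be the horizontal dimension and put $\alpha=(1-x)\frac{d-1}{d}$. When $\cR^x(X+Z)\ge\rho_1|X|^2+\rho_2|Z|^2$ for horizontal $X$ and vertical $Z$, his main estimate is
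\begin{equation}\label{E:H}
\lambda_1\ge\frac{\rho_1-m(\omega,\chi,\psi)}{\alpha+\omega},\qquad
m(\omega,\chi,\psi)=\inf_{s>0}\Big(s\omega+\frac\chi s+\frac\psi{s^2}\Big),
\end{equation}
where $\omega,\chi,\psi$ are bounds on the torsion.

For Yang--Mills manifolds with transverse symmetries, where $\chi=\psi=0$, Baudoin and Kim \cite{BK} obtained a bound attained by the Hopf fibrations, together with a rigidity theorem; see also \cite{BKW}. Berge and Grong \cite{BeG} removed the Yang--Mills condition for metric preserving complements. Baudoin and Yang \cite{BY} have recently given estimates for foliations that need not be bundle-like or minimal. In the totally geodesic, bundle-like case the positivity assumptions in these works force step 2. Wang \cite{W} has an abstract curvature condition that allows higher step. As far as we know, none of the torsion corrections in these estimates has been shown to be optimal.

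We address both the restriction on the step and the question of optimality. To reach higher step, we add to the curvature a Riccati term $\cQ_\Theta=\dv\Theta-\Theta^2$, built from an arbitrary field $\Theta$ of symmetric vertical endomorphisms. We also need one more torsion constant $\beta$, which can be taken to be $0$ exactly when the metric extension is $V$-normal. Our estimate reads as follows.

\begin{thms}
Let $M$ be compact, $V$-rigid and bracket generating. Suppose that $x<1$, $\rho_1,\rho_2>0$, $\varepsilon\ge0$ and
\[ \cR^x(X+Z)+\varepsilon\rho_2\,\cQ_\Theta(Z)\ge\rho_1|X|^2+\rho_2|Z|^2 .\]
Then $\lambda_1\ge\Lambda_\alpha$, where $\Lambda_\alpha$ is the infimum of those $\lambda\ge0$ for which some $y\ge0$ satisfies
\begin{equation}\label{E:L}
\rho_1+y^2\le\alpha\lambda+2\sqrt{\omega\Pi}+\varepsilon\Pi,\qquad
\Pi=(\lambda+\beta)y^2+\sqrt\psi\,y+\chi .
\end{equation}
\end{thms}

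For $\varepsilon=\beta=0$ the number $\Lambda_\alpha$ is positive as soon as $\rho_1>m(\omega,\chi,\psi/4)$. It is then strictly larger than \eqref{E:H} unless $\chi=\psi=0$. This case comes from Hladky's Bochner formulas, used without loss. The main work of the paper is to show that at $x=0$ nothing more can be gained.

\begin{thms}
Fix $\rho_1,\omega,\chi,\psi,\beta>0$ and $\varepsilon\ge0$. Among all manifolds, of all dimensions, that satisfy the hypotheses above with $x=0$ and these constants,
\[\inf\lambda_1=\Lambda_1 .\]
\end{thms}

The threshold $m(\omega,\chi,\psi/4)$ is exact even among $V$-normal manifolds when $\psi>0$. The same examples show that $\beta$ cannot be omitted, so \eqref{E:H} should be read with a $V$-normality assumption. We do not claim optimality for each fixed $d$, or for $x\ne0$.

In Section \ref{S:HS} we construct $\Theta$ explicitly from derivatives of the torsion, in any step and without equiregularity. When $\chi=\psi=\beta=0$ the resulting estimate is
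\begin{equation}\label{E:add}
\frac1{\lambda_1}\le\frac{\alpha+\omega}{\rho_1}+\varepsilon .
\end{equation}
Section \ref{S:EX} shows that \eqref{E:add} is asymptotically an equality for a family whose step tends to infinity, and proves the optimality theorem.

\section{Computation}\label{S:CP}

An sRC-manifold with metric extension is a Riemannian manifold $(M,g)$ with an orthogonal splitting $TM=HM\oplus VM$. Our manifolds are compact and connected. We write $X,Y$ for horizontal vectors, $Z,U$ for vertical vectors, and $E_i$, $U_k$ for orthonormal frames of $HM$, $VM$. Define symmetric endomorphisms $A_Z$ of $HM$ and $B_X$ of $VM$ by
\[2\ip{A_ZX}{Y}=(\mathcal L_Zg)(X,Y),\qquad 2\ip{B_XZ}{U}=(\mathcal L_Xg)(Z,U).\]
The connection $\nabla$ of \cite{H1} is metric and preserves both bundles. On two horizontal or two vertical fields it is the projection of the Levi-Civita connection, and
\[\nabla_ZX=[Z,X]_H+A_ZX,\qquad \nabla_XZ=[X,Z]_V+B_XZ .\]
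Its torsion is given by $\tor(X,Y)=-[X,Y]_V$, $\tor(Z,U)=-[Z,U]_H$ and $\tor(Z,X)=A_ZX-B_XZ$.

We call $M$ \emph{$V$-rigid} if $\tr B_X\equiv0$, \emph{$V$-normal} if $B=0$, and \emph{strictly normal} if $A=B=0$. We always assume $V$-rigidity. Let $h$ be the $1$-form with $h(Z)=\tr A_Z$ and $h(X)=0$. Then
\[\dv X=\sum_i\ip{\nabla_{E_i}X}{E_i},\qquad \dv Z=\sum_k\ip{\nabla_{U_k}Z}{U_k}+h(Z).\]
Thus $\lp f=\sum_i\nabla^2f(E_i,E_i)=\dv\nabla_Hf$. If $HM$ is bracket generating, then $-\lp$ has discrete spectrum and smooth eigenfunctions \cite{Ho}. Its least positive eigenvalue is $\lambda_1$.

We use the following tensors, with norms given by summing squares over all indices:
\begin{align*}
(JX)_{ik}&=\ip{\tor(E_i,X)}{U_k}, & (\tau Z)_{ij}&=\ip{\tor(E_i,E_j)}{Z},\\
(AX)_{ik}&=\ip{A_{U_k}X}{E_i}, & (BZ)_{ik}&=\ip{B_{E_i}Z}{U_k}.
\end{align*}
For any vector $W$ put $\Rc(W,X)=\sum_i\ip{R(E_i,W)X}{E_i}$. Also set
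\begin{align*}
\mathcal D(X,Z)&=\sum_i\ip{(\nabla_{E_i}\tor)(E_i,X)}{Z},\\
\mathcal C(X,Z)&=\sum_i\ip{\tor(Z,\tor(X,E_i))}{E_i}.
\end{align*}

\begin{defn}[after \cite{H2}]
The sub-Ricci curvature, the BG-curvatures and the distortion tensors are
\begin{align*}
\Rc^s(X)&=\Rc(X,X)+\ip{AX}{JX},\\
\cR^x(X+Z)&=(1-x)\big(\Rc^s(X)-\ip{BZ}{JX}\big)-(1+x)\mathcal D(X,Z)+\tfrac{1+3x}4|\tau Z|^2,\\
\cT_1(X,Z)&=dh(X,Z)+\mathcal C(X,Z)-4\ip{AX}{BZ},\\
\cT_2(X)&=2|AX|^2-\sum_k\ip{(\nabla_{U_k}A)_{U_k}X+h(U_k)A_{U_k}X}{X}.
\end{align*}
\end{defn}

For a horizontal field $X$ put $W_X=\sum_k\ip{A_{U_k}X}{X}U_k$. Expanding $\dv W_X$ gives
\begin{equation}\label{E:T2}
\begin{split}
\cT_2(X)&=2|AX|^2+2\sum_k\ip{A_{U_k}X}{\nabla_{U_k}X}-\dv W_X\\
&=4|AX|^2+2\sum_k\ip{A_{U_k}X}{[U_k,X]}-\dv W_X .
\end{split}
\end{equation}

Given a function $f$, let $X=\nabla_Hf$, $Z=\nabla_Vf$ and $P=\nabla_HZ$. Let $S$ be the symmetric part of the horizontal Hessian, and put $\Gamma_2(f)=\frac12\lp|X|^2-X(\lp f)$. The next two lemmas are essentially those of \cite{H2}; compare also \cite{BeG,BY}. We include proofs because of Remark \ref{R:corr}.

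\begin{lem}\label{L:H}
For every smooth $f$ and real $x$,
\begin{gather}
\Gamma_2(f)=|S|^2+\cR^0(X+Z)-2\ip{P}{JX},\label{E:B}\\
\int\cR^x(X+Z)=(1-x)\int\big((\lp f)^2-|S|^2\big)+2\int\ip{P}{JX}.\label{E:HB}
\end{gather}
\end{lem}

\begin{proof}
Put $f_{ij}=\ip{\nabla_{E_i}X}{E_j}$ and $P'_{ik}=\ip{\nabla_{U_k}X}{E_i}$. Since $df$ is closed,
\begin{equation}\label{E:cl}
f_{ij}-f_{ji}=-(\tau Z)_{ij},\qquad P'=P-AX+BZ .
\end{equation}
For any vector $W$, the Ricci identity gives
\begin{equation}\label{E:Ri}
W(\lp f)=\sum_i\ip{\nabla^2_{E_i,W}X}{E_i}-\Rc(W,X)-\sum_i\ip{\nabla_{\tor(W,E_i)}X}{E_i}.
\end{equation}
With $W=X$ and summation understood, this says
\[f_j\nabla_if_{ji}=X(\lp f)+\Rc(X,X)-\ip{P'}{JX}.\]
By \eqref{E:cl} we have $f_j\nabla_i(f_{ij}-f_{ji})=-\mathcal D(X,Z)-\ip P{JX}$ and $\sum f_{ij}^2=|S|^2+\frac14|\tau Z|^2$. Substituting in $\frac12\lp|X|^2=\sum f_{ij}^2+f_j\nabla_if_{ij}$ proves \eqref{E:B}.

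Next,
\[\dv\sum_i\ip{\tor(E_i,X)}{Z}E_i=\mathcal D(X,Z)+\ip P{JX}-\tfrac12|\tau Z|^2 .\]
Since $\cR^x=(1-x)\cR^0+x(|\tau Z|^2-2\mathcal D)$ and $\int\Gamma_2(f)=\int(\lp f)^2$, we obtain \eqref{E:HB}.
\end{proof}

\begin{lem}\label{L:V}
For every smooth $f$,
\[-\int Z(\lp f)=\int|P|^2-|BZ|^2-\cT_1(X,Z)-\cT_2(X).\]
\end{lem}

\begin{proof}
Put $\mathcal E=\sum_i\ip{(\nabla_{E_i}A)_ZX}{E_i}$. The divergence of $A_ZX$ shows that $\int\ip{A_Z}{S}=-\int(\ip P{AX}+\mathcal E)$. Take $W=Z$ in \eqref{E:Ri} and integrate by parts:
\begin{align*}
-\int Z(\lp f)&=\int\ip{P-BZ}{P'}+\Rc(Z,X)+\ip{A_Z}S\\
&=\int|P|^2-|BZ|^2-2\ip P{AX}+\ip{AX}{BZ}+\Rc(Z,X)-\mathcal E .
\end{align*}
Now pair the first Bianchi identity for $(Z,E_i,X)$ with $E_i$ and sum. The curvature terms give $-\Rc(Z,X)$. The terms quadratic in the torsion give $-\ip{AX}{BZ}+\mathcal C(X,Z)+h(B_XZ)$, and the derivative terms give $(\nabla_Xh)(Z)-\mathcal E$. As $dh(X,Z)=(\nabla_Xh)(Z)+h(B_XZ)$, it follows that
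\[\Rc(Z,X)-\mathcal E=\ip{AX}{BZ}-\mathcal C(X,Z)-dh(X,Z).\]
Finally, \eqref{E:T2} and \eqref{E:cl} give $\int\cT_2(X)=2\int\ip{AX}{P+BZ}$. The lemma follows on combining these identities.
\end{proof}

\begin{rem}\label{R:corr}
In the arXiv version of \cite{H2} the term $|BZ|^2$ is absent, and the term of $\cT_2$ containing $h$ has the opposite sign. The two formulas agree when $B=0$ and $h=0$.
\end{rem}

\begin{defn}
Let $\Theta$ be a tensor assigning a symmetric endomorphism $\Theta_X$ of $VM$ to each $X\in HM$. Put $(\Theta Z)_{ik}=\ip{\Theta_{E_i}Z}{U_k}$ and
\[\cQ_\Theta(Z)=\sum_i\ip{(\nabla_{E_i}\Theta)_{E_i}Z}{Z}-|\Theta Z|^2 .\]
\end{defn}

As in the classical Riccati proof of Hardy's inequality, completing the square gives, for every vertical field $Z$,
\begin{equation}\label{E:Q}
\cQ_\Theta(Z)=|\nabla_HZ|^2-|\nabla_HZ+\Theta Z|^2+\dv\sum_i\ip{\Theta_{E_i}Z}ZE_i .
\end{equation}

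\section{General eigenvalue estimates}

Our curvature assumption is that for some $x<1$, $\rho_1,\rho_2>0$, $\varepsilon\ge0$ and $\Theta$,
\begin{equation}\label{E:A}
\cR^x(X+Z)+\varepsilon\rho_2\,\cQ_\Theta(Z)\ge\rho_1|X|^2+\rho_2|Z|^2 .
\end{equation}
Choose $\kappa>0$ and $\beta,\sigma_1,\sigma_2\ge0$ such that
\begin{equation}\label{E:T}
\begin{aligned}
|JX|^2&\le\kappa|X|^2,& |BZ|^2&\le\beta|Z|^2,\\
|\cT_1(X,Z)|&\le\sigma_1|X||Z|,&\cT_2(X)&\le\sigma_2|X|^2 .
\end{aligned}
\end{equation}
As in \cite{H2}, set $\omega=\kappa/\rho_2$, $\chi=\rho_2\sigma_2$ and $\psi=\rho_2\sigma_1^2$.

\begin{thm}\label{T:main}
If $HM$ is bracket generating and \eqref{E:A} and \eqref{E:T} hold, then $\lambda_1\ge\Lambda_\alpha$, with $\alpha=(1-x)\frac{d-1}d$.
\end{thm}

\begin{proof}
Let $\lp f=-\lambda f$ with $\lambda>0$ and $\int|X|^2=1$, so that $\int(\lp f)^2=\lambda$. Put $y=(\rho_2\int|Z|^2)^{1/2}$. Lemma \ref{L:V} and \eqref{E:T} give $\rho_2\int|P|^2\le\Pi$. Since $|S|^2\ge(\lp f)^2/d$, formula \eqref{E:HB} gives
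\[\int\cR^x(X+Z)\le\alpha\lambda+2\sqrt{\omega\Pi}.\]
By \eqref{E:Q}, $\rho_2\int\cQ_\Theta(Z)\le\Pi$. Integrating \eqref{E:A} now yields \eqref{E:L}.
\end{proof}

\begin{cor}\label{C:exp}\hfill
\begin{enumerate}
\item Let $\varepsilon=0$ and put
\[m_\beta=\inf_{t>\beta}\Big(\omega t+\frac\chi t+\frac{\psi}{4t(t-\beta)}\Big),\]
so that $m_0=m(\omega,\chi,\psi/4)$. Then $\Lambda_\alpha>0$ if and only if $\rho_1>m_\beta$. In that case
\[\Lambda_\alpha\ge\frac{\rho_1-m_\beta}{\alpha+\omega},\]
and the inequality is strict if $\beta=0<\chi+\psi$.
\item If $\chi=\psi=\beta=0$, then $1/\Lambda_\alpha\le(\alpha+\omega)/\rho_1+\varepsilon$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) For $t>\beta$, insert $2\sqrt{\omega\Pi}\le\omega(t+\lambda)+\Pi/(t+\lambda)$ in \eqref{E:L} and maximize over $y$. This gives
\[\rho_1\le(\alpha+\omega)\lambda+\omega t+\frac\chi{t+\lambda}+\frac\psi{4(t+\lambda)(t-\beta)},\]
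and the lower bound follows. If $\beta=0<\chi+\psi$, use the $t$ at which $m_0$ is attained and let $\lambda\to\Lambda_\alpha>0$ to get strictness.

For the converse, write $\Pi_0$ for $\Pi$ at $\lambda=0$. It suffices to show that
\begin{equation}\label{E:mm}
\max_{y\ge0}\big(2\sqrt{\omega\Pi_0}-y^2\big)\ge m_\beta .
\end{equation}
This is clear if $\Pi_0\equiv0$. Otherwise let $y_0$ be a maximum point and put $t_0=(\Pi_0(y_0)/\omega)^{1/2}>0$. As a function of $y^2$, the expression $\omega t_0+\Pi_0/t_0-y^2$ is concave and is tangent at $y_0^2$ to the function in \eqref{E:mm}. Hence it has the same maximum. Its finiteness forces $t_0>\beta$, or else $t_0=\beta$ and $\psi=0$. In either case the maximum is at least $m_\beta$.

(2) Let $\lambda$ satisfy \eqref{E:L}. We may assume $\varepsilon\lambda<1$. Maximizing over $y$ gives $\rho_1\le\alpha\lambda+\omega\lambda/(1-\varepsilon\lambda)$, so $\rho_1(1-\varepsilon\lambda)\le(\alpha+\omega)\lambda$.
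\end{proof}

When $\varepsilon=\beta=\psi=0$ and $\chi$ is small, $\Lambda_\alpha$ is the larger root of $(\alpha+\omega)\lambda^2-\rho_1\lambda+\chi$. That special case is also found in \cite[Section 3]{H2}.

\section{Manifolds of higher step}\label{S:HS}

On vertical vectors $\cR^x$ is a multiple of $|\tau Z|^2$, and $\tau$ is injective only where $HM$ generates at step 2. So in higher step \eqref{E:A} needs the term $\cQ_\Theta$. We now show that this term supplies the missing positivity.

Let $\tau_j=\nabla_H^j\tau\colon VM\to(HM^*)^{\otimes(j+2)}$.

\begin{lem}\label{L:step}
If $M$ is $V$-normal, then brackets of length at most $k+2$ span $TM$ if and only if $\tau_0,\dots,\tau_k$ have no common kernel at any point.
\end{lem}

\begin{proof}
Write the module generated by brackets of length at most $j+2$ as $\Gamma(HM)\oplus\mathcal V_j$, with $\mathcal V_j$ vertical. The fields $\tor(X,Y)$ generate $\mathcal V_0$. Since $[X,Z]_V=\nabla_XZ$, the module $\mathcal V_{j+1}$ is generated by $\mathcal V_j$ and its horizontal covariant derivatives. By induction, $\mathcal V_k$ is generated by the values of $\nabla^j\tor$, $j\le k$, on horizontal fields.
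\end{proof}

Thus on a compact $V$-normal manifold of step at most $k+2$ there are constants $K,L>0$ and $0<\delta\le1$ with
\begin{equation}\label{E:Ho}
|\tau_jZ|\le KL^j|Z|\quad(0\le j\le k+1),\qquad \max_{0\le j\le k}L^{-j}|\tau_jZ|\ge\delta K|Z| .
\end{equation}

\begin{thm}\label{T:step}
Suppose that \eqref{E:Ho} holds with $k\ge1$, and that for some $b>0$
\[\cR^x(X+Z)\ge\rho_1|X|^2+b|\tau Z|^2 .\]
Then \eqref{E:A} holds with
\[\rho_2=\frac{bK^2}2\Big(\frac{\delta^2}2\Big)^{k+1}(4d)^{-k(k+1)/2},\qquad
\varepsilon=\frac{32d}{L^2}\Big(\frac2{\delta^2}\Big)^k(4d)^{k(k-1)/2}.\]
\end{thm}

\begin{proof}
We use log-convex weights, a device familiar from hypocoercivity \cite{V}. Define $c_{-1},\dots,c_k$ by $c_0=1/(16d)$ and $c_j/c_{j-1}=\frac12\delta^2(4d)^{j-k}$. Then $c_j\le c_{j-1}/2$ and $c_{j-1}c_{j+1}=4dc_j^2$. Set
\[\Theta_X=\frac12\sum_{j=0}^{k-1}\frac{c_j}{K^2L^{2j}}\nabla_X(\tau_j^*\tau_j).\]
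For a unit vector $Z$ let $a_j=|\tau_jZ|/(KL^j)\le1$, and put $E=\sum_{j=0}^kc_{j-1}a_j^2$. By \eqref{E:Ho}, $E\ge c_{k-1}\delta^2=2c_k$.

We have
\[\tfrac12\ip{\lp(\tau_j^*\tau_j)Z}Z=|\tau_{j+1}Z|^2+\ip{(\lp\tau_j)Z}{\tau_jZ},\qquad|(\lp\tau_j)Z|\le\sqrt d\,|\tau_{j+2}Z|.\]
Also $\sqrt d\,c_ja_ja_{j+2}\le\frac14(c_{j-1}a_j^2+c_{j+1}a_{j+2}^2)$. Therefore
\begin{align*}
c_{-1}a_0^2+L^{-2}\sum_i\ip{(\nabla_{E_i}\Theta)_{E_i}Z}Z
&\ge E-\sqrt d\sum_{j=0}^{k-1}c_ja_ja_{j+2}\\
&\ge\tfrac12E-\tfrac14c_k\ge\tfrac38E .
\end{align*}
The product rule and the Cauchy--Schwarz inequality give
\[L^{-1}|\Theta Z|\le\frac12\sum_{j=0}^{k-1}c_j\big(a_{j+1}+\sqrt d\,a_j\big)\le\sqrt{2dc_0E}=\sqrt{E/8}.\]
Hence $c_{-1}a_0^2+L^{-2}\cQ_\Theta(Z)\ge E/4\ge c_k/2$. Multiplying by $bK^2/c_{-1}$ gives \eqref{E:A} with $\rho_2=bK^2c_k/(2c_{-1})$ and $\varepsilon=2/(c_kL^2)$. These are the stated values.
\end{proof}

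\begin{rem}
Suppose also that $B=0$ and $\cT_1=0$. Then $\Lambda_\alpha>0$ whenever $\rho_1>2\sqrt{\omega\chi}+\varepsilon\chi$. Since $\cR^x\ge\rho_1|X|^2$, inequality \eqref{E:A} persists when $\rho_2$ is decreased with $\varepsilon$ fixed. This makes $\varepsilon\chi$ small and does not change $\omega\chi$. So Hladky's step 2 condition $\rho_1>2\sqrt{\omega\chi}$ gives an explicit positive bound in every step.
\end{rem}

\section{Examples}\label{S:EX}

\subsection{Yang--Mills foliations}

Let $M$ be strictly normal and bracket generating, with $VM$ integrable, $\mathcal D=0$ and $\Rc^s\ge\rho>0$. Then $\cT_1=\cT_2=0$ and $\cR^{1/3}\ge\frac23\rho|X|^2+\frac12|\tau Z|^2$. Theorem \ref{T:step} with $b=\frac12$ and Corollary \ref{C:exp} give
\[\frac1{\lambda_1}\le\frac1\rho\Big(\frac{d-1}d+\frac{3\kappa}{2\rho_2}\Big)+\varepsilon .\]
This covers every Yang--Mills connection with compact structure group and bracket generating horizontal bundle over a compact base of positive Ricci curvature. In step 2 we may instead take $\varepsilon=0$ and $2\rho_2=\min_{|Z|=1}|\tau Z|^2$. This recovers the bound of \cite{H2,BK,BKW}, which the Hopf fibrations attain.

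\subsection{Orthogonal groups}

Here we show that the coefficient of $\varepsilon$ in \eqref{E:add} is sharp. Give $SO(n)$ the bi-invariant metric for which the standard generators $M_{ab}$, $a<b$, are orthonormal. Let $HM$ be spanned by the left-invariant fields $E_i=M_{i,i+1}$. This structure is strictly normal and has step $n-1$.

Conjugation by diagonal sign matrices acts on the $M_{ab}$ by distinct characters. Hence $\mathcal D=\cT_1=0$ and $\Rc^s$ is diagonal, with $\Rc^s(E_i)=\sum_j|[E_i,E_j]|^2\ge1$. Thus $\kappa=2$ and
\[\cR^0(X+Z)\ge|X|^2+\tfrac12\sum_a\ip{Z}{M_{a,a+2}}^2 .\]
Let $c_a=\cos\frac{\pi(a-1/2)}n$ and $\gamma=2-2\cos\frac\pi n$. The function $\sum_ac_ag_{1a}^2$ of $g\in SO(n)$ is an eigenfunction with eigenvalue $2\gamma$. So $\lambda_1\le2\gamma$.

Regard the pairs $v=(a,b)$ with $b-a\ge2$ as a subgraph of $\mathbb Z^2$. For neighbours $v\sim w$ there is exactly one $E=\pm E_i$ with $\nabla_EM_v=M_w$ and $\nabla_EM_w=-M_v$. For fixed $i$ the planes that occur in this way are orthogonal. Given a positive function $\varphi$ on the graph, put $\theta_{vw}=2(\varphi_v-\varphi_w)/(\varphi_v+\varphi_w)$. Define $\Theta_EM_v=-\theta_{vw}M_w$ and $\Theta_EM_w=-\theta_{vw}M_v$, with $\Theta_E=0$ on the complement of these planes. Then $\cQ_\Theta$ is diagonal, and
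\[\cQ_\Theta(M_v)=\sum_{w\sim v}(2\theta_{vw}-\theta_{vw}^2).\]

Fix $0<\delta<\frac12$ and take
\[\varphi_{(a,b)}=c_a-c_b+\eta\big(1+3s(2-s)\big),\qquad s=\frac{b-a}n,\quad \eta=\frac\delta4\Big(1-\cos\frac\pi{30}\Big).\]
For $b-a\ge3$ we have
\[\sum_{w\sim v}(\varphi_v-\varphi_w)\ge\gamma(c_a-c_b)+\frac{12\eta}{n^2}\ge(1-\delta)\gamma\varphi_v .\]
The second inequality follows from $1.2\pi^2<12$ when $s\le\frac1{30}$, and from $c_a-c_b\ge1-\cos\frac\pi{30}$ otherwise.

Now $\theta_{vw}=O(1/n)$, so $2\theta_{vw}-\theta_{vw}^2=2(1-\varphi_w/\varphi_v)+O(n^{-3})$. For large $n$ we get $\cQ_\Theta(M_v)\ge2(1-2\delta)\gamma$ when $b-a\ge3$, and $\cQ_\Theta(M_v)=O(1/n)$ when $b-a=2$. Hence \eqref{E:A} holds with
\[x=0,\qquad\rho_1=1,\qquad\varepsilon^{-1}=2(1-2\delta)\gamma,\qquad\rho_2=\sqrt n/\varepsilon .\]
Since $\omega=2\varepsilon/\sqrt n$, the right side of \eqref{E:add} is $(1+o(1))\varepsilon$. The left side is at least $(1-2\delta)\varepsilon$, and $\delta$ is arbitrary.

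\subsection{Bundles over Grassmannians}

The next lemma raises $\cR^0$ along the orbits of a group action at almost no cost in torsion. The bundles are the usual Riemannian submersions with totally geodesic fibres \cite[Chapter 9]{Be}.

\begin{lem}\label{L:tw}
Let $F$ be a $V$-rigid sRC-manifold with metric extension, not necessarily bracket generating, that satisfies \eqref{E:T}. Let $SO(N)$ act on $F$ preserving the structure and $\Theta$. Suppose that every non-zero vector orthogonal to an orbit has non-zero horizontal part and satisfies \eqref{E:A} strictly, with $x=0$.

Then there is a compact $V$-rigid manifold $M$ of step 2, with fibre $F$, that satisfies \eqref{E:A} and \eqref{E:T} with the same constants. Every invariant eigenfunction of $\lp$ on $F$ gives one on $M$ with the same eigenvalue.
\end{lem}

\begin{proof}
For $W\in TF$ let $|W|_*^2=\sum\ip{W}{M_{ab}}^2$, where $\mathfrak{so}(N)$ is regarded as a space of vector fields on $F$. By compactness there is $C>0$ such that \eqref{E:A} holds on $F$ once $C|X+Z|_*^2$ is added to its left side.

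Consider the Stiefel $SO(N)$-bundle over the Grassmannian of oriented $N$-planes in $\mathbb R^{N+l}$, with its canonical connection. Tangent vectors to the base are $N\times l$ matrices. The Ricci curvature is $N+l-2$, and the curvature form is $\Omega(Y,Y')=\pm(YY'^{T}-Y'Y^T)$. Multiply the base metric by $\sqrt{l/(2C)}$. For an orthonormal frame $Y_a$ of the base, write $\Omega_{ab}=\Omega(Y_a,Y_b)$. Then
\[\sum_{a,b}\ip{\Omega_{ab}}{W}^2=4C|W|_*^2,\qquad\sum_b|\Omega(Y,Y_b)|^2=O(1/l)|Y|^2,\]
and the Ricci curvature of the base tends to infinity with $l$.

Let $M$ be the associated bundle with fibre $F$, and let $\mathcal B$ be the lift of the tangent bundle of the base. Put $HM=\mathcal B\oplus HF$, an orthogonal sum, and $VM=VF$. Extend $\Theta$ by zero on $\mathcal B$.

Parallel transport preserves the structure of the fibres. So $A$, $B$, $h$, $\cT_1$, $\cT_2$ and $\cQ_\Theta$ are those of $F$, extended by zero on $\mathcal B$. Moreover $\tor(\mathcal B,HF)=0$ and $\tor(Y_a,Y_b)=\pm(\Omega_{ab})_V$. Thus \eqref{E:T} holds for large $l$. Also $|\tau Z|^2\ge4C|Z|_*^2>0$ for $Z\neq0$, so $M$ has step 2.

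It remains to compute $\cR^0$ along one fibre. The matrix $\operatorname{diag}(I_N,-I_l)$ induces an automorphism of $M$ that fixes this fibre pointwise and acts as $-1$ on $\mathcal B$ there. Hence $\cR^0$ has no cross terms between $\mathcal B$ and $TF$. We find the two blocks from \eqref{E:B}.

For a function $f$ lifted from the base, $P=0$. The tensor $S$ consists of the Hessian on the base and the entries $S(Y_a,E_i)=\pm\frac12\ip{\Omega(Y_a,\nabla f)}{E_i}$. Therefore
\[\cR^0(Y)=\Ric(Y,Y)-\tfrac12\sum_a|\Omega(Y_a,Y)_H|^2,\]
which is at least $\rho_1|Y|^2$ for large $l$.

Next extend a function $f$ on the fibre by parallel transport along radial geodesics, and take the $Y_a$ radially parallel. Along the fibre, $Y_af=0$ and $Y_aY_bf=\pm\frac12\Omega_{ab}f$. There $\lp f$, $|S|^2$ and $\ip P{JX}$ are the same as on $F$, while $\Gamma_2(f)$ increases by $\sum(Y_aY_bf)^2$. So $\cR^0(W)=\cR^0_F(W)+C|W|_*^2$ for $W\in TF$, which proves \eqref{E:A}.

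An invariant function on $F$ extends to a function on $M$ annihilated by $\mathcal B$. This gives the last assertion.
\end{proof}

\subsection{Tilted spheres}

\begin{thm}\label{T:opt}
Let $\rho_1,\omega,\chi,\psi,\beta>0$ and $\varepsilon\ge0$. Consider all compact $V$-rigid manifolds of step 2 that satisfy \eqref{E:A} and \eqref{E:T} with $x=0$ and these constants. The infimum of $\lambda_1$ over this class is $\Lambda_1$.
\end{thm}

The idea is to make the first Hermite function of a Gaussian line an equality case in Theorem \ref{T:main}, by tilting the line into a Stiefel manifold. The Gaussian weight comes from a warped product of high dimension, as in \cite{Lo}. The tilt is removed far from the centre so that the manifold closes up.

\begin{proof}
Theorem \ref{T:main} gives $\lambda_1\ge\Lambda_\alpha\ge\Lambda_1$. For the converse take $\rho_2=1$ and fix $\lambda>\Lambda_1$. There is $y>0$ with
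\begin{equation}\label{E:st}
\rho_1+y^2<\lambda+2\sqrt{\omega\Pi}+\varepsilon\Pi .
\end{equation}
This remains true if $\omega,\chi,\psi,\beta$ are decreased slightly. So it suffices to find manifolds that satisfy \eqref{E:A}, and that satisfy \eqref{E:T} and $\lambda_1\le\lambda$ up to arbitrarily small errors. We will choose a large number $T$ and then a much larger integer $n$.

\smallskip\noindent\emph{Step 1: the parameters.} Define positive numbers
\[r_0=\frac{\sqrt\Pi}y+\sqrt\beta,\qquad q_0=\frac{\sqrt\Pi}y-\sqrt\beta+\sqrt\omega\,y,\qquad p_0=\frac{q_0}{\sqrt\omega}\Big(r_0y-\frac\chi{r_0y}\Big).\]
For $0\le w\le1$ let $s=s(w)$ be the positive solution of
\[r_0/s-s\big(q_0-w^2\sqrt\omega\,y\big)=2\sqrt\beta .\]
It is smooth in $w$, and $s(1)=1$. Put
\[\Phi(w)=r_0ys\big(q_0-w^2\sqrt\omega\,y\big)-\frac\chi{sy},\qquad\mu_0(w)=\frac{\Phi(w)-\sqrt\psi}{sy}.\]
The definition of $\Pi$ gives $\Phi(1)=\lambda y+\sqrt\psi$, so $\mu_0(1)=\lambda$. Fix a number $\mu_\infty$ larger than both $\max\mu_0$ and $\rho_1+y^2\max s^2$.

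Let $\mu(t)$ be smooth, even and non-decreasing for $t\ge0$. We require $\mu=\lambda$ on $[0,T]$, $\mu=\mu_\infty$ on $[T+1,\infty)$, and $\mu'$ bounded independently of $T$. Put $v(t)=\int_0^t\mu$. Define an even function $w(t)$ by $w=1$ on $[0,T]$ and
\begin{equation}\label{E:ode}
vw'=w\big(\mu_0(w)-\mu\big),\qquad\text{that is,}\qquad(wv)'=w\mu_0(w).
\end{equation}
Then $w$ is smooth and $0<w\le1$. Since $v\ge\lambda T$ for $t\ge T$, both $w'$ and $w''$ are $O(1/T)$. On $[0,T+1]$ it follows that $w=1-O(1/T)$ and $vw'\le O(1/T)$. Beyond $T+1$ the function $w$ decreases, and it tends to $0$ because $\int^\infty dt/v=\infty$.

Choose $T_*>T+1$ with $w(T_*)\le1/T$. Multiply $w$ by $\eta(|t|/T_*)$, where $\eta$ is a fixed cut-off equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The new $w$ has compact support and satisfies \eqref{E:ode} for $|t|\le T_*$. For $|t|\ge T_*$, each of $w$, $vw'$, $w'$, $w''$ is $O(1/T)$.

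From now on $s=s(w(t))$ and primes denote $d/dt$. Set
\[z=wsy,\quad a=-\frac{w\sqrt\omega}{q_0s},\quad c=1+az,\quad\gamma=\frac{s'}s,\quad\zeta=z'-\gamma z=syw'.\]

\smallskip\noindent\emph{Step 2: the sphere.} Let $\phi$ be an even solution of $n\phi''=-\mu\phi$ with $\phi(0)>0$. Let $\pm t_n$ be its first zeros, and scale $\phi$ so that $\phi'(t_n)=-1$. We have $t_n\to\infty$. So for large $n$ the metric $dt^2+\phi^2g_{S^n}$ is round near $t=\pm t_n$, and it defines a smooth sphere $\Sigma$.

The function $v_n=-n\phi'/\phi$ solves $v_n'=\mu+v_n^2/n$. Hence $v_n\to v$ smoothly on compact sets, and $(\phi/\phi(0))^n\le e^{-\lambda t^2/2}$. Using the odd function $t$ as a test function, we obtain
\begin{equation}\label{E:ray}
\limsup_{n\to\infty}\lambda_1(\Sigma)\le\frac{\int_{\mathbb R}e^{-\lambda t^2/2}\,dt}{\int_{-T}^Tt^2e^{-\lambda t^2/2}\,dt}.
\end{equation}
The right side tends to $\lambda$ as $T\to\infty$.

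The Ricci curvature of $\Sigma$ is $\mu$ along $\partial_t$ and $\mu+(n-1)(1-\phi'^2)/\phi^2$ along $S^n$. For $t\ge0$,
\[1-\phi'(t)^2=-\frac1n\int_t^{t_n}\mu\,(\phi^2)'\ge\frac{\mu_\infty}n\,\phi\big(\max(t,T+1)\big)^2 .\]
Since $\phi(T+1)/\phi(0)\to1$, the Ricci curvature along $S^n$ exceeds $\rho_1$ for large $n$.

\smallskip\noindent\emph{Step 3: the splitting.} Let $F=\big(SO(n+2)/SO(n)\big)\times\Sigma$. The standard complement of $\mathfrak{so}(n)$ has a basis $\hat\xi,\hat e_i,\hat u_i$, $1\le i\le n$, with
\[[\hat\xi,\hat e_i]=\hat u_i,\qquad[\hat\xi,\hat u_i]=-\hat e_i,\qquad[\hat e_i,\hat u_j]=\delta_{ij}\hat\xi .\]
The other brackets lie in $\mathfrak{so}(n)$. Near any point, an exponential local section turns this basis into a frame whose brackets at that point are these, taken modulo $\mathfrak{so}(n)$. Put
\begin{gather*}
\xi=s\sqrt{\tfrac{p_0q_0}n}\,\hat\xi,\qquad e_i=\sqrt{\tfrac{q_0r_0}n}\,\hat e_i,\qquad u_i=s^{-1/n}\sqrt{\tfrac{p_0r_0}n}\,\hat u_i,\\
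X_0=\partial_t+a\xi,\qquad U_0=zX_0+\xi .
\end{gather*}
Let $Y_i$ be $\phi^{-1}$ times an orthonormal frame of $S^n$. Declare $X_0,e_i,Y_i$ to be an orthonormal frame of $HF$, and $U_0,u_i$ one of $VF$. This structure is invariant under $SO(n+2)\times SO(n+1)$. It is a product near the poles, where $w=0$, so it is smooth.

Write $q=q_0s^{1+1/n}$, $r=r_0s^{-1-1/n}$ and $p=p_0s^{1-1/n}$. Apart from those among the $Y_i$, the non-zero brackets are
\begin{align*}
[X_0,e_i]&=\tfrac{aq}{\sqrt n}u_i,&[X_0,u_i]&=-\tfrac{ap}{\sqrt n}e_i-\tfrac\gamma nu_i,&[X_0,Y_i]&=\tfrac{v_n}nY_i,\\
[U_0,e_i]&=\tfrac{cq}{\sqrt n}u_i,&[U_0,u_i]&=-\tfrac{cp}{\sqrt n}e_i-\tfrac{z\gamma}nu_i,&[U_0,Y_i]&=\tfrac{zv_n}nY_i,\\
[e_i,u_i]&=\tfrac r{\sqrt n}(U_0-zX_0),&[X_0,U_0]&=\zeta X_0+\gamma U_0 .
\end{align*}
Hence the non-zero entries of $A$ and $B$, viewed as symmetric forms, are
\begin{align*}
A_{u_i}(X_0,e_i)&=-\tfrac{ap+rz}{2\sqrt n},&A_{U_0}(X_0,X_0)&=\zeta,&A_{U_0}(Y_i,Y_i)&=-\tfrac{zv_n}n,\\
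B_{e_i}(U_0,u_i)&=\tfrac{cq-r}{2\sqrt n},&B_{X_0}(U_0,U_0)&=-\gamma,&B_{X_0}(u_i,u_i)&=\tfrac\gamma n .
\end{align*}
In particular $F$ is $V$-rigid, and $h(U_0)=\zeta-zv_n$.

\smallskip\noindent\emph{Step 4: the torsion.} By isotropy, the forms $|JX|^2$, $|BZ|^2$ and $\cT_2$ are diagonal in our frames. Likewise $\cT_1$ has only the entries $\cT_1(X_0,U_0)$ and $\cT_1(e_i,u_i)$. The tables and \eqref{E:T2} show that every entry involving $e_i$, $u_i$ or $Y_i$ is $O(n^{-1/2})$, uniformly on $F$ for fixed $T$. The remaining entries are
\begin{align*}
|JX_0|^2&=a^2q^2,\qquad|BU_0|^2=\tfrac14(r-cq)^2+\gamma^2,\\
\cT_1(X_0,U_0)&=sy(w'-wv_n)'-acpq+(ap+rz)(cq-r)+4\gamma\zeta,\\
\cT_2(X_0)&=rz(ap+rz)+\zeta zv_n+\zeta^2-z\zeta'-\gamma z\zeta .
\end{align*}
In the second line, the first term is $dh(X_0,U_0)$ and the second is $\mathcal C(X_0,U_0)$. In the third we used $W_{X_0}=\zeta U_0$ and $\dv U_0=z'-zv_n$.

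In the limit $n\to\infty$, the choices of Step 1 give
\[aq=-w\sqrt\omega,\qquad r-cq=2\sqrt\beta,\qquad rz=wr_0y,\qquad ap+rz=\frac{w\chi}{r_0y}.\]
So, up to errors $O(1/T)$ and errors that vanish as $n\to\infty$,
\begin{gather*}
|JX_0|^2=w^2\omega,\qquad|BU_0|^2=\beta,\qquad\cT_2(X_0)=w^2\chi+s^2y^2w\,vw'\le\chi,\\
\cT_1(X_0,U_0)=w\Phi(w)-sy(wv)'=w\sqrt\psi .
\end{gather*}
Thus \eqref{E:T} holds up to an arbitrarily small error.

\smallskip\noindent\emph{Step 5: the curvature.} Put $b=(cq+r)/2$. The only non-zero horizontal derivatives of $U_0$ are $\nabla_{e_i}U_0=-b\,u_i/\sqrt n$. Define
\[\Theta_XZ=-\ip Z{U_0}\nabla_XU_0-\ip Z{\nabla_XU_0}U_0 .\]
Applying \eqref{E:Q} to the field $U_0$ gives $\cQ_\Theta(U_0)=b^2$.

The vectors orthogonal to the $SO(n+2)$-orbits are the gradients $X+Z$ of functions $f$ lifted from $\Sigma$. For such a function, $|X|=|df|_\Sigma$ and $Z=zf_tU_0$. In particular $X\ne0$ unless the gradient vanishes. The brackets show that $S$ is the Hessian of $f$ on $\Sigma$ and that $\ip P{JX}=-aqzb\,f_t^2$. Hence $\lp f$ and $\Gamma_2(f)$ are the same as on $\Sigma$. Comparing \eqref{E:B} with the Riemannian Bochner formula yields
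\begin{equation}\label{E:con}
\cR^0(X+Z)+\varepsilon\cQ_\Theta(Z)=\Ric_\Sigma(df,df)+\big(2|a|qzb+\varepsilon z^2b^2\big)f_t^2 .
\end{equation}
In view of Step 2, inequality \eqref{E:A} is strict on the non-zero vectors of this form provided that
\[\mu+2|a|qzb+\varepsilon z^2b^2>\rho_1+z^2 .\]
For $|t|\ge T+1$ this holds by the choice of $\mu_\infty$. For $|t|\le T+1$ we have $\mu\ge\lambda$ and $w=1-O(1/T)$. At $w=1$ we have $z=y$, $|a|q=\sqrt\omega$ and $zb=\sqrt\Pi$. So for large $T$ the inequality follows from \eqref{E:st}.

Lemma \ref{L:tw} now gives a manifold $M$ of step 2 that satisfies \eqref{E:A}, has the torsion bounds of Step 4, and has $\lambda_1(M)\le\lambda_1(\Sigma)$. By \eqref{E:ray} the proof is complete.
\end{proof}

The number $\Lambda_1$ is non-increasing in $\chi,\psi,\beta$. So even when some of these constants vanish, no dimension-free bound at $x=0$ that depends continuously on them can exceed $\Lambda_1$.

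\subsection{Tilted circles}

Below the threshold the construction is homogeneous and has no error terms.

\begin{thm}\label{T:thr}
Let $\omega>0$, $\chi,\psi,\beta\ge0$, $\psi+\beta>0$ and $0<\rho_1<m_\beta$. There are compact $V$-rigid manifolds of step 2, with $h=0$, that satisfy \eqref{E:A} and \eqref{E:T} with $x=\varepsilon=0$ and these constants, and whose first eigenvalues tend to $0$.
\end{thm}

\begin{proof}
By \eqref{E:mm}, inequality \eqref{E:st} holds with $\lambda=\varepsilon=0$ for some $y>0$. The numbers $p_0,q_0,r_0$ are still positive, since $\psi+\beta>0$. Repeat Steps 3--5 with $n=3$ and $w=s=1$, taking for $\Sigma$ a circle of length $\ell$. There are now no fields $Y_i$, and $v_n=\gamma=\zeta=0$. We obtain $h=0$ and the exact values
\begin{align*}
|JX_0|^2&=\omega,&|BU_0|^2&=\beta,&\cT_1(X_0,U_0)&=\sqrt\psi,&\cT_2(X_0)&=\chi,\\
|Je_i|^2&=\omega/3,&|Bu_i|^2&=\beta/3,&\cT_1(e_i,u_i)&=0,&\cT_2(e_i)&\le0 .
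\end{align*}
The last holds because $\cT_2(e_i)=ap(ap+rz)/3$, with $ap<0\le ap+rz$. By \eqref{E:con} and \eqref{E:st}, Lemma \ref{L:tw} applies. The resulting manifold has $\lambda_1\le(2\pi/\ell)^2$, and $\ell$ is arbitrary.
\end{proof}

For $\beta=0$ these examples are $V$-normal. So $m(\omega,\chi,\psi/4)$ is the exact threshold for $\cR^0$ in that class when $\psi>0$, and some restriction on the torsion is unavoidable. For $\chi=\psi=0$ and $\rho_1<\omega\beta$ they have $\cT_1=\cT_2=0$ and arbitrarily small $\lambda_1$. Thus \eqref{E:H} fails if no assumption is made on $B$.

\end{document}
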